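\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title[Cosmetic crossings of fibered knots]{Cosmetic crossings of fibered knots\\ and cyclic branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kalfagianni's theorem that a generalized crossing change which preserves the isotopy class of a fibered knot is nugatory. An average of correction terms of cyclic branched covers forces the crossing arc to separate the fiber, and the Hopf invariant of the fibration settles the separating case. The proof needs neither bounds on commutator length in mapping class groups nor the classification of surgeries in product manifolds.

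\smallskip
\noindent {\it Keywords:} crossing change, fibered knot, cyclic branched cover, correction term, Hopf invariant.

\smallskip
\noindent {\it Mathematics Subject Classification:} 57K10, 57K18, 57M12.
\end{abstract}

\maketitle

\section{Introduction}

Can a crossing change preserve a knot type for any reason other than the obvious one? This paper gives a short proof that for fibered knots it cannot.

Let $K\subset S^3$ be a knot and let $D$ be an embedded disc whose interior meets $K$ in two points of opposite sign. Its boundary $L$ is a \emph{crossing circle}. For an integer $q\neq 0$, surgery on $L$ with slope $-1/q$ turns $K$ into a knot $K'\subset S^3$. This is a \emph{generalized crossing change of order $q$}, and ordinary crossing changes are those with $q=\pm1$. The change is \emph{nugatory} if $L$ bounds an embedded disc disjoint from $K$. In that case a twist along this disc undoes the surgery, so $K'$ is isotopic to $K$. The converse is Problem 1.58 of \cite{Ki}. It was proved for the unknot by Scharlemann and Thompson \cite{ST}, using work of Gabai \cite{Ga}, and for 2-bridge knots by Torisu \cite{To}. Recently Lee \cite{Le} proved it for knots whose double branched cover is an L-space. We reprove the following result of Kalfagianni \cite[Theorems 1.1 and 5.2]{Ka}.

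\begin{theo}\label{main}
Suppose that $K'$ is obtained from a fibered knot $K$ by a generalized crossing change of order $q\ne0$. Then $K$ and $K'$ are isotopic exactly when the change is nugatory.
\end{theo}

Kalfagianni's argument compares Heegaard splittings associated to the two fibrations, with the help of a theorem on surgery in product manifolds \cite{ST2}. A later argument of Rogers \cite{Ro}, set in rational homology spheres, uses double branched covers, the equivariant Dehn lemma and Ni's classification of the surgeries that preserve a product \cite{Ni}. Both end with Kotschick's bound on the commutator length of Dehn twists \cite{Ko}, which rests on Taubes's theory of symplectic 4-manifolds.

We use none of these theorems. Apart from the result of Gabai with which all three arguments begin, our only deep tool is the standard inequality for correction terms under a negative semidefinite cobordism. In outline, Gabai's result lets us assume that $D$ meets a fiber $S$ in one arc $\alpha$. The next theorem, which holds for all knots, shows that $\alpha$ separates $S$.

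\begin{theo}\label{covers}
Suppose that a generalized crossing change along $L$ preserves the isotopy class of a knot $K$. Then, for all large $k$, each lift of $L$ to the $k$-fold cyclic branched cover of $K$ is null-homologous.
\end{theo}

Once $\alpha$ separates, normal forms in a free product leave only one configuration that is not nugatory, and in that configuration the crossing change alters the Hopf invariant of the fibration.

The idea of summing correction terms over all spin$^c$ structures to obstruct cosmetic crossings appears in the work of Lee. Theorem 1.6 of \cite{Le} is a sharper form of our Lemma \ref{average} for $r=1$ and $b_1(Y)=0$, and Theorem 1.7 of \cite{Le} is the counterpart of Theorem \ref{covers} for $k=2$. Covers of high degree are what allow us to see all of $H_1(S)$. The restriction on $\alpha$ that we get from free products is a special case of a result of Buck, Ishihara, Rathbun and Shimokawa \cite[Theorem 5]{BIRS}, who deduce it from Ni's classification.

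Section 2 contains the averaging lemma, and Section 3 derives Theorem \ref{covers} from it. Section 4 collects the facts about fibrations that we need. Theorem \ref{main} is proved in Section 5.

All manifolds are smooth and oriented, and closed 3-manifolds are connected. Isotopies between knots are not required to respect orientations of the knots.

\section{Correction terms and Dehn surgery}

\subsection{The cobordism inequality}
A spin$^c$ structure $\ft$ on a closed 3-manifold $Y$ is \emph{torsion} if $c_1(\ft)$ has finite order. To such a pair Behrens and Golla \cite{BG} assign a rational number $\delta(Y,\ft)=4\underline d(Y,\ft)+2b_1(Y)$, invariant under orientation preserving diffeomorphisms. When $b_1(Y)=0$ it is four times the correction term of Ozsv\'ath and Szab\'o \cite{OS}. We need only one property.

\begin{theo}[{\cite[Theorem 4.1]{BG}}]\label{BG}
Let $W$ be a negative semidefinite cobordism from $Y$ to $Y'$ such that $H_1(Y;\Q)\to H_1(W;\Q)$ is injective. If a spin$^c$ structure $\fs$ on $W$ is torsion on both ends, then
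$$\delta(Y',\fs|_{Y'})-\delta(Y,\fs|_Y)\ \geq\ c_1(\fs)^2+b_2^-(W).$$
\end{theo}

\subsection{Averaging}
Let $\delta(Y)$ be the mean of $\delta(Y,\ft)$ over the finitely many torsion spin$^c$ structures on $Y$. Recall that disjoint curves of finite order in $H_1(Y)$ have a linking number in $\Q$. For a framed knot $J$ of finite order, $\lk(J,J)$ denotes the linking number of $J$ with its push-off.

\begin{lem}\label{average}
Let $Y'$ be obtained by surgery on a framed knot $J\subset Y$ of finite order in $H_1(Y)$, where $\lk(J,J)=-r$ and $\frac12<r<2$. Then $\delta(Y')\geq\delta(Y)$, and equality implies that $J$ is null-homologous.
\end{lem}

\begin{proof}
Let $m$ be the order of $J$, put $m'=mr$, and let $W$ be the trace of the surgery. Then $H_2(W)=H_2(Y)\oplus\Z e$, where $e$ runs $m$ times over the handle and $e\cdot e=-mm'$. So Theorem \ref{BG} applies, with $b_2^-(W)=1$.

The restrictions from $H^2(W)$ to $H^2(Y)$ and to $H^2(Y')$ are onto. Their kernels are generated by the Poincar\'e duals $\gamma$ of the cocore and $\gamma'$ of the core, respectively. Both classes vanish on $H_2(Y)$, and with suitable signs $\gamma(e)=m$ and $\gamma'(e)=m'$. In particular $m'$ is an integer, and $H_2(Y')=\ker\gamma'=H_2(Y)$ inside $H_2(W)$. Hence a spin$^c$ structure on $W$ is torsion on one end if and only if it is torsion on the other.

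Let $\mathcal S$ be the set of these structures, and put $y(\fs)=\frac12\langle c_1(\fs),e\rangle$ for $\fs\in\mathcal S$. Then
$$c_1(\fs)^2=-\frac{4y(\fs)^2}{mm'}.$$
By the universal coefficient theorem the values of $y$ fill a coset of $\Z$, and each is taken by the same finite number of elements of $\mathcal S$.

Let $X$ and $X'$ be independent and uniformly distributed on $\{1,\dots,m\}$ and $\{1,\dots,m'\}$. Fix $y_0$ in the coset so that the mean of $y_0+X+X'$ has absolute value at most $\frac12$. Now choose $\fs\in\mathcal S$ at random, uniformly among the elements with $y(\fs)=y_0+X+X'$. The expected value of $y(\fs)^2$ is at most
$$\frac{m^2-1}{12}+\frac{m'^2-1}{12}+\frac14=\frac{m^2+m'^2+1}{12}.$$
The extensions of a given torsion structure on $Y$ form an orbit of $\Z\gamma$, which $y$ maps bijectively to a residue class modulo $m$. Since $X+X'$ is uniform modulo $m$, the restriction $\fs|_Y$ is uniformly distributed over the torsion structures. The same holds for $\fs|_{Y'}$, using $\gamma'$ and $m'$. Taking expected values in Theorem \ref{BG} gives
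$$\delta(Y')-\delta(Y)\ \geq\ 1-\frac{m^2+m'^2+1}{3mm'}\ =\ \frac{mm'-(m-m')^2-1}{3mm'}.$$
Let $s=\min(m,m')$. The bounds on $r$ give $|m-m'|\leq s-1$, so the last numerator is at least $2(s-1)\geq0$. If $\delta(Y')=\delta(Y)$, then $s=1$ and therefore $m=m'=1$.
\end{proof}

\section{Crossing circles in branched covers}

In this section $K$ is any knot, and $K'$ is isotopic to $K$. Passing to mirror images if necessary, we assume $q>0$. The crossing change is then given by $(-1)$-surgery on $q$ parallel, pairwise unlinked copies of $L$.

Let $Y_k$ be the $k$-fold cyclic cover of $S^3$ branched along $K$, and let $t$ be the deck transformation determined by a meridian. As $\lk(K,L)=0$, the circle $L$ has $k$ lifts $L_j=t^jL_0$. Its framed copies lift to framed knots $J_1,\dots,J_n$, where $n=kq$. Surgery on all of them gives the branched cover of $K'$, which is $Y_k$ again as an oriented manifold.

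\subsection{The linking matrix}

\begin{lem}\label{definite}
The knots $J_i$ have finite order in $H_1(Y_k)$, and the matrix $Q=(-\lk(J_i,J_j))$ is positive definite.
\end{lem}

\begin{proof}
The trace $W_k$ of the surgery is the $k$-fold cyclic cover of $W_1$ branched along $K\times[0,1]$. Since $K'$ is isotopic to $K$, we can close up the two ends of $W_1$ with oppositely oriented copies of a 4-ball containing a pushed-in Seifert surface of $K$. The result is a closed 4-manifold of signature $-q$ containing a closed orientable surface. This surface is null-homologous because $\lk(K,L)=0$.

A $k$-fold cyclic cover branched along a surface of self-intersection zero multiplies the signature by $k$ \cite{Hi}. The contributions of the two caps cancel, so $\sigma(W_k)=-n$. But the intersection form of $W_k$ descends to the kernel of the map $\Q^n\to H_1(Y_k;\Q)$ defined by the $J_i$, where it is given by linking numbers. So this kernel is $\Q^n$, and the form on it is negative definite.
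\end{proof}

The next proof uses a relation between linking numbers of lifts and the Alexander polynomial which goes back to Kojima and Yamasaki \cite{KY}.

\begin{lem}\label{diagonal}
For large $k$, all diagonal entries of $Q$ and of $Q^{-1}$ are less than $2$.
\end{lem}

\begin{proof}
Give the $L_j$ the lifts of the zero framing, and for $\zeta^k=1$ put
$$\lambda(\zeta)=\sum_{j=0}^{k-1}\lk(L_0,L_j)\,\zeta^j .$$
These are the eigenvalues of the symmetric circulant matrix $\Lambda=(\lk(L_i,L_j))$, so they are real. We have $Q=I-\Lambda\otimes E$, where $E$ is the $q\times q$ matrix of ones. Thus the eigenvalues of $Q$ are the $k$ numbers $1-q\lambda(\zeta)$ together with $n-k$ ones.

The number $\lambda(\zeta)$ does not depend on $k$. Indeed, if $k$ divides $k'$, then a rational 2-chain in $Y_k$ bounded by $L_j$ pulls back to one in $Y_{k'}$ bounded by the sum of the $L_i$ with $i\equiv j \pmod k$. In particular, taking $k=1$ gives $\lambda(1)=0$.

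We claim that $\lambda(\zeta)=0$ unless $\zeta$ is a root of the Alexander polynomial $\Delta$ of $K$. Let $R=\Q[t^{\pm1}]$. Let $\mathcal M$ be the first rational homology of the infinite cyclic cover of $S^3\setminus(K\cup L)$ defined by linking number with $K$, and let $\mu,\ell\in\mathcal M$ be the meridian and longitude of a lift of $L$ lying over $L_0$. Then $\mathcal M/R\mu$ and $\mathcal M/R(\mu-q\ell)$ are the rational Alexander modules of $K$ and $K'$, so both have order $\Delta$. Choose a rational 2-chain $C$ in $Y_k$ bounded by $L_0$. Projecting cycles to $Y_k$, define
$$\epsilon_\zeta(x)=\sum_{j=0}^{k-1}(x\cdot t^jC)\,\zeta^j\qquad(x\in\mathcal M).$$
Then $\epsilon_\zeta(tx)=\zeta\epsilon_\zeta(x)$, $\epsilon_\zeta(\mu)=1$ and $\epsilon_\zeta(\ell)=\lambda(\zeta)$. Since such a map exists for every root of unity, $\mu$ is not $R$-torsion. Hence $\mathcal M\cong R\oplus\mathcal T$ with $\mathcal T$ torsion. The order of $\mathcal M/Rx$ is the $R$-coordinate of $x$ times the order of $\mathcal T$. So $\Delta$ annihilates $\mathcal T$, and $\mu-q\ell-u\mu\in\mathcal T$ for some unit $u$ of $R$. Applying $\epsilon_\zeta$, we get
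$$1-q\lambda(\zeta)=u(\zeta)\qquad\text{whenever }\Delta(\zeta)\neq0 .$$
The monomial $u$ is real at infinitely many roots of unity, so it is constant. Setting $\zeta=1$ gives $u=1$, which proves the claim.

Thus the eigenvalues of $Q$ other than $1$ are bounded in number and belong to a finite set of positive numbers independent of $k$. So $Q$ and $Q^{-1}$ have trace $n+O(1)$ as $k\to\infty$. Deck transformations and permutations of the $q$ copies act transitively on the indices and preserve $Q$. Each of the two matrices therefore has constant diagonal, with entries $1+O(1/n)$.
\end{proof}

\subsection{Proof of Theorem \ref{covers}}
Take $k$ as in Lemma \ref{diagonal}, and perform the surgeries on $J_1,\dots,J_n$ one at a time. Surgery on a knot $J$ with $\lk(J,J)\ne0$ keeps curves of finite order of finite order, and subtracts $\lk(x,J)\lk(J,x')/\lk(J,J)$ from $\lk(x,x')$. This is Gaussian elimination on $Q$. So when its turn comes, $J_i$ has self-linking $-r_i$, where $r_i$ is the $i$-th pivot of $Q$:
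$$r_i=\min\{v^TQv\ :\ v_i=1,\ v_j=0\text{ for }j>i\}.$$
The minimum subject only to $v_i=1$ is $1/(Q^{-1})_{ii}$. Hence
$$\tfrac12<1/(Q^{-1})_{ii}\leq r_i\leq Q_{ii}<2 .$$
By Lemma \ref{average}, no step decreases $\delta$. The sequence starts and ends at $Y_k$, so no step changes $\delta$. The equality case for the first step shows that $J_1$ is null-homologous in $Y_k$. By symmetry, so is every $L_j$. \qed

\section{The Hopf invariant of a knot fibration}

Let $S$ be a compact connected surface with one boundary component. A diffeomorphism $h$ of $S$ fixing $\partial S$ pointwise is the monodromy of a fibered knot in a closed 3-manifold $M_h$. This manifold carries an oriented plane field $\xi_h$ which is tangent to the fibers away from the knot. In a tube around the knot it is $\ker(\cos\rho\,dz+\rho\sin\rho\,d\varphi)$, $0\le\rho\le\pi/2$, where $(\rho,\varphi,z)$ are cylindrical coordinates and $\varphi$ is the fibration.

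When $M_h$ is an integral homology sphere, put
$$\theta(h)=c_1(X)^2-2\chi(X)-3\sigma(X),$$
where $X$ is a compact almost complex 4-manifold whose boundary is $M_h$, with $\xi_h$ as field of complex tangencies. Such an $X$ exists, and the number depends only on the homotopy class of $\xi_h$ and is unchanged when the orientation of $\xi_h$ is reversed \cite[Section 4]{Go}. In $S^3$ it is, up to normalization, the Hopf invariant of $\xi_h$, or the enhancement of the Milnor number studied in \cite{NR}.

Every minimal genus Seifert surface of a fibered knot in $S^3$ is a fiber, and the monodromy is unique up to isotopy and conjugation \cite[Chapter 5]{BZ}. Reversing the knot reverses $\xi_h$. So $\theta$ is an invariant of unoriented fibered knots in $S^3$.

Write $T_x$ for the right-handed Dehn twist along a curve $x$. The following formula is standard; compare \cite{Mo}.

\begin{lem}\label{hopf}
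Suppose that $M_h$ is an integral homology sphere and that $x$ bounds a subsurface of $S$ of genus $g$. Then $M_{T_x^{\pm1}h}$ is an integral homology sphere, and
$$\theta(T_x^{\pm1}h)=\theta(h)\mp4g(g-1).$$
\end{lem}

\begin{proof}
The manifold $M_{T_x^{\pm1}h}$ is obtained by $(\mp1)$-surgery on $x$, so it is a homology sphere. It suffices to treat $T_xh$. Away from the tube around the knot, the trace $W$ of the surgery is a Lefschetz fibration over an annulus with one critical point. It thus has an almost complex structure in which the fibers are complex. This extends as a product over the tube, and it induces $\xi_h$ and $\xi_{T_xh}$ on the ends.

The closed component of the singular fiber generates $H_2(W)$ and has genus $g$ and square $-1$. By the adjunction formula, $c_1$ takes the value $1-2g$ on it. Since $\chi(W)=1$ and $\sigma(W)=-1$, the change in $\theta$ is $-(2g-1)^2-2+3=-4g(g-1)$.
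\end{proof}

We also need one explicit surgery, computed by Ni. It amounts to blowing down an unknot around two strands of a braid.

\begin{pro}[{\cite[Proposition 1.4]{Ni}}]\label{eight}
Suppose that a knot in $S\times[0,1]$ projects to a curve in $S$ with exactly one transverse double point. Let $a,b,c$ be the boundary curves of a regular neighborhood of this curve, with $a$ and $b$ parallel to its two loops. Then surgery with the blackboard framing gives a product again, and it changes the identification of the two ends by $(T_a^2T_b^2T_c^{-1})^{\pm1}$.
\end{pro}

\section{Crossing changes along a fiber}

From now on $K$ is fibered, and $K'$ is isotopic to $K$. We must show that $L$ bounds a disc disjoint from $K$. This is clear if $K\cup L$ is a split link, so we assume that the exterior of $K\cup L$ is irreducible.

\subsection{Preliminaries}
We begin as in \cite{ST} and \cite{Ka}. Let $S$ have least genus among the Seifert surfaces of $K$ disjoint from $L$; it is Thurston norm minimizing in the exterior of $K\cup L$. Gabai's result \cite[Corollary 2.4]{Ga} says that a norm minimizing surface in a Haken manifold with toral boundary, if it misses one boundary torus, stays norm minimizing in all but at most one filling of that torus. So $S$ has minimal genus for $K$ or, after the surgery, for $K'$. The two knots have the same genus. Hence $S$ has minimal genus for both, and it is a fiber for both.

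In general position $S\cap D$ consists of circles and one arc $\alpha$. We shrink $D$ to a thin neighborhood of $\alpha$ in $D$, which moves $L$ by an isotopy in $S^3\setminus K$.

Thicken $S$ to a handlebody and let $N$ be the closure of its complement. Then $N=S\times[0,1]$, where $S\times\{0\}$ is a push-off of $S$. The thickening of $\alpha$ is a disc with boundary
$$L_\partial=(\alpha\times\{0\})\cup(\partial\alpha\times[0,1])\cup(\beta\times\{1\})\subset\partial N,$$
where $\beta$ is the image of $\alpha$ under the monodromy $h$ of $K$ or its inverse. The circle $L$ is $L_\partial$ pushed into $N$, and its zero framing is the framing given by $\partial N$.

\subsection{The crossing arc}

\begin{lem}\label{separates}
The circle $L$ is null-homologous in $N$, and $\alpha$ separates $S$.
\end{lem}

\begin{proof}
Identify $H_1(N)$ with $H_1(S)$. A lift of $N$ to $Y_k$ induces an isomorphism $H_1(S)/(h_*^k-1)H_1(S)\cong H_1(Y_k)$. Given a prime $p$, there are arbitrarily large $k$ with $h_*^k\equiv1\pmod p$, so Theorem \ref{covers} gives $[L]\in pH_1(S)$. As $p$ is arbitrary, $[L]=0$. Every closed curve $x\subset S$ therefore has $x\cdot\alpha=\pm\lk(x,L)=0$, and so $\alpha$ separates.
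\end{proof}

Let $S_1,S_2$ be the two sides of $\alpha$. With $\alpha$ as base point, $\pi_1(N)=\pi_1(S)=G_1*G_2$, where $G_i=\pi_1(S_i)$. By the \emph{length} of an element we mean the number of syllables in its normal form. Let $w$ be the class of $L_\partial$, that is, of the loop $\alpha\cup\beta$. Its orientation is fixed in the next proof.

\begin{lem}\label{word}
If $S$ remains a fiber after $(-1/j)$-surgery on $L$, then $w^j\in G_1G_2$.
\end{lem}

\begin{proof}
Since $L$ is parallel to $L_\partial$, the surgered copy of $N$ is homeomorphic to $N$ by a map which on $\partial N$ is the $j$-th power of a Dehn twist along $L_\partial$. This map inserts $j$ copies of $L_\partial$ into a loop in $S\times\{0\}$ each time the loop crosses $\alpha$. So, for an orientation of $L_\partial$ independent of $j$, the image of $\pi_1(S\times\{0\})$ is generated by $G_1$ and $w^jG_2w^{-j}$. If $S$ remains a fiber, this image is all of $G_1*G_2$.

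Suppose that $w^j\notin G_1G_2$. Then $w^j=g_1zg_2$, where $g_i\in G_i$ and $z$ is a nonempty reduced word beginning in $G_2$ and ending in $G_1$. In particular $G_2\neq1$. The image is generated by $G_1$ and $zG_2z^{-1}$. An alternating product of nontrivial elements of these two groups is reduced as written, so it never lies in $G_2$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
If $w=1$, then by Dehn's lemma $L$ bounds a disc in the interior of $N$, and the change is nugatory. We assume that $w\neq1$ and derive a contradiction.

The groups $G_i$ are torsion free, so $w^q$ is at least as long as $w$. By Lemma \ref{word}, $w$ has length one or two.

Isotope $\beta$, fixing its endpoints, so that it crosses $\alpha$ as few times as possible. The crossings cut $\beta$ into subarcs lying alternately in $S_1$ and $S_2$. Each subarc represents a nontrivial element of $G_1$ or $G_2$. Otherwise an innermost trivial subarc would cobound a disc with part of $\alpha$, and either we could remove a crossing or we would have $w=1$. So the subarcs spell the normal form of $w$. It follows that $\alpha\cup\beta$ is either one simple loop in some $S_i$, or a curve with one double point and one loop in each $S_i$.

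By Lemma \ref{separates}, $w$ vanishes in $H_1(S_1)\oplus H_1(S_2)$. Each loop therefore bounds a subsurface of the $S_i$ containing it, and this subsurface has positive genus because the loop is essential. On the other hand, $\beta=h^{\pm1}(\alpha)$ and $h$ fixes $\partial S$. So the side $S_1'$ of $\beta$ that contains $S_1\cap\partial S$ has the same genus as $S_1$.

Suppose that there is one loop, bounding $A\subset S_1$ say. Then $S_1'$ is $S_1$ with $A$ removed, and its genus is too small.

Hence there are two loops, bounding $A\subset S_1$ and $B\subset S_2$. Now $S_1'$ is $S_1$ with $A$ removed and $B$ added, so $A$ and $B$ have the same genus $g>0$. After an isotopy, the knot $L\subset S\times[0,1]$ is as in Proposition \ref{eight}, and the curves $a,b,c$ bound subsurfaces of genus $g$, $g$ and $2g$.

Joining $A$ and $B$ by a half-twisted band gives a Seifert surface for $L$, which shows that the blackboard framing has slope $-1/j$ with $j=\pm1$. By Proposition \ref{eight} and Lemma \ref{word}, $w^j\in G_1G_2$. But an element of length two has only one nonzero power in $G_1G_2$, so $j=q$. Thus the monodromy $h'$ of $K'$ is conjugate to $(T_a^2T_b^2T_c^{-1})^{\pm1}h$. Five applications of Lemma \ref{hopf} give
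$$\theta(h')-\theta(h)=\mp\bigl(16g(g-1)-8g(2g-1)\bigr)=\pm8g\neq0 .$$
This is impossible, because $K$ and $K'$ are isotopic. \qed

\medskip

The last configuration does occur between distinct knots.

\begin{exam}
The $(2,1)$-cable and the $(2,-1)$-cable of a fibered knot of genus $g>0$ are fibered. Each has a fiber made of two parallel copies of the original fiber, joined by a half-twisted band. The two cables differ by a crossing change in this band, whose arc $\alpha$ separates the fiber. They have the same genus and the same Alexander polynomial, but their invariants $\theta$ differ by $8g$.
\end{exam}

\begin{thebibliography}{99}

\bibitem{BG} S. Behrens and M. Golla, \emph{Heegaard Floer correction terms, with a twist}, Quantum Topol. 9 (2018), 1--37; arXiv:1505.07401.

\bibitem{BIRS} D. Buck, K. Ishihara, M. Rathbun and K. Shimokawa, \emph{Band surgeries and crossing changes between fibered links}, J. Lond. Math. Soc. 94 (2016), 557--582; arXiv:1304.6781.

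\bibitem{BZ} G. Burde and H. Zieschang, \emph{Knots}, 2nd ed., de Gruyter, Berlin, 2003.

\bibitem{Ga} D. Gabai, \emph{Foliations and the topology of 3-manifolds II}, J. Differential Geom. 26 (1987), 461--478.

\bibitem{Go} R. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998), 619--693.

\bibitem{Hi} F. Hirzebruch, \emph{The signature of ramified coverings}, in: Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 253--265.

\bibitem{Ka} E. Kalfagianni, \emph{Cosmetic crossing changes of fibered knots}, J. Reine Angew. Math. 669 (2012), 151--164; arXiv:math/0610440.

\bibitem{Ki} R. Kirby (ed.), \emph{Problems in low-dimensional topology}, in: Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 35--473.

\bibitem{KY} S. Kojima and M. Yamasaki, \emph{Some new invariants of links}, Invent. Math. 54 (1979), 213--228.

\bibitem{Ko} D. Kotschick, \emph{Quasi-homomorphisms and stable lengths in mapping class groups}, Proc. Amer. Math. Soc. 132 (2004), 3167--3175.

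\bibitem{Le} S.-J. Lee, \emph{Cosmetic crossings and the knot complement problem}, arXiv:2611.24532.

\bibitem{Mo} S. Morita, \emph{Casson's invariant for homology 3-spheres and characteristic classes of surface bundles I}, Topology 28 (1989), 305--323.

\bibitem{NR} W. Neumann and L. Rudolph, \emph{Difference index of vectorfields and the enhanced Milnor number}, Topology 29 (1990), 83--100.

\bibitem{Ni} Y. Ni, \emph{Dehn surgeries on knots in product manifolds}, J. Topol. 4 (2011), 799--816; arXiv:1001.5242.

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003), 179--261.

\bibitem{Ro} C. Rogers, \emph{Cosmetic two-strand twists on fibered knots}, arXiv:1908.05701.

\bibitem{ST} M. Scharlemann and A. Thompson, \emph{Link genus and the Conway moves}, Comment. Math. Helv. 64 (1989), 527--535.

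\bibitem{ST2} M. Scharlemann and A. Thompson, \emph{Surgery on a knot in (surface $\times\, I$)}, Algebr. Geom. Topol. 9 (2009), 1825--1835.

\bibitem{To} I. Torisu, \emph{On nugatory crossings for knots}, Topology Appl. 92 (1999), 119--129.

\end{thebibliography}

\end{document}
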